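\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\title{A short proof of the theorem on Golod and tight 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iriye and Kishimoto showed that a triangulated closed 3-manifold, orientable over the ground field, is Golod if and only if it is tight, if and only if its moment-angle complex is a suspension. We give a short proof of this and of their extension to higher dimensions. The desuspension comes down to one obstruction class, and one cup product replaces the classification of vertex links in tight 3-manifolds.
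\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Fix a field $\F$ and a simplicial complex $K$ with vertex set $[m]=\{1,\ldots,m\}$. One calls $K$ \emph{$\F$-Golod} when its Stanley--Reisner ring $\F[K]$ is a Golod ring, that is, when the Koszul homology of $\F[K]$ carries no non-trivial products or higher Massey products. Topology enters through the \emph{moment-angle complex} $Z_K$, whose cohomology is this Koszul homology. It is a standard consequence that $K$ is Golod over every field if $Z_K$ is a suspension up to homotopy; see \cite{BBP} and \cite[Section 6]{IK2}. For closed connected $\F$-orientable surfaces, both properties are equivalent to being \emph{neighborly}, which means that any two vertices are adjacent \cite{IK1}.

In dimension three, the role of neighborliness is taken over by a condition modeled on immersions of minimal total absolute curvature. For $\emptyset\ne I\subset[m]$, write $K_I=\{\sigma\in K\mid\sigma\subset I\}$ for the full subcomplex on $I$. A connected complex $K$ is \emph{$\F$-tight} if all the maps $H_*(K_I;\F)\to H_*(K;\F)$ are injective. Our purpose is to give a short proof of the following theorem.

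\begin{theorem}[Iriye and Kishimoto {\cite[Theorem 1.3]{IK3}}]\label{main}
For a triangulation $M$ of a closed connected $\F$-orientable 3-manifold, the following are equivalent:
\begin{enumerate}
\item $M$ is $\F$-Golod;
\item $M$ is $\F$-tight;
\item $Z_M$ is a suspension.
\end{enumerate}
\end{theorem}

We also prove its general form. An $m$-vertex triangulation $M$ of a closed connected $d$-manifold, $d\ge3$, is \emph{tight-neighborly} if
\[
\binom{m-d-1}{2}=\binom{d+2}{2}\dim H_1(M;\F).
\]
The real moment-angle complex $\R Z_K$ and its fat-wedge filtration are recalled in Section \ref{polyhedral product}. When this filtration is trivial, $Z_K$ is a suspension.

\begin{theorem}[Iriye and Kishimoto {\cite[Theorem 1.5]{IK3}}]\label{general}
For a triangulation $M$ of a closed connected $\F$-orientable $d$-manifold with $d\ge3$, the conditions
\begin{enumerate}
\item $M$ is $\F$-Golod,
\item $M$ is $\F$-tight,
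\item $M$ is tight-neighborly,
\item $\R Z_M$ has trivial fat-wedge filtration
\end{enumerate}
satisfy $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$. If $d=3$, then also $(2)\Rightarrow(3)$.
\end{theorem}

Most of \cite{IK3} is devoted to $(3)\Rightarrow(4)$. The proof there finds explicit spheres generating the top homology of an auxiliary complex $F(M)$, factors the last attaching map of the filtration through their wedge, and follows each sphere through the filtration. The other attaching maps need their own argument, and the orientable and non-orientable cases are distinguished at the end. We replace all of this by the following criterion. It involves no manifold, field or orientation, and it treats all attaching maps at once.

\begin{theorem}\label{criterion}
Let $K$ be a neighborly complex of dimension at most $d$, where $d\ge2$. Suppose that $K$ is contained in a complex $L$ with the same $(d-1)$-skeleton, and that every full subcomplex of $L$ is homotopy equivalent to a graph. Then $\R Z_K$ has trivial fat-wedge filtration.
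\end{theorem}

The attaching maps for $L$ go from graphs to simply connected spaces, so they are null-homotopic. There is a single obstruction to deducing the same for $K$, and it vanishes because the attaching maps are always zero in cohomology. Lifting an attaching map to a highly connected homotopy fiber is an idea from \cite[Section 10]{IK2}, where a different map is used.

The proof of Theorem \ref{main} in \cite{IK3} also depends on the theorem of Bagchi, Datta and Spreer that tight 3-manifolds are tight-neighborly. They first classify the 2-spheres with no induced cycle of length $1$ modulo $3$ as connected sums of tetrahedra and icosahedra \cite{BDS1}, and then exclude the icosahedron from vertex links \cite{BDS2}. We keep their starting point, the induced cycles in a link, but bypass the classification with a cup product. So their theorem is reproved here. A reader willing to quote it, as \cite{IK3} does, can skip Section \ref{W}.

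Iriye and Kishimoto later proved that all tight complexes are Golod, using higher prism operators \cite{IK4}, and tight manifolds are characterized by the Betti numbers of $Z_M$ in \cite{KSV}. These results do not give the desuspension, for which we know of no earlier proof other than the original one.

Besides textbook topology, we quote three general facts, valid for all complexes: the implication from suspension to Golodness stated above, the product formula \eqref{product}, and Theorem \ref{decomposition}. For Theorem \ref{general} we also quote the combinatorial meaning of tight-neighborliness, Theorem \ref{stacked}. All four are inputs to \cite{IK3} as well, and no result of \cite{IK3} is assumed.

Section \ref{tightness} contains elementary facts on tight complexes and stacked balls, and Section \ref{weak} derives tightness from Golodness. Section \ref{W} constructs the complex $L$ for a tight 3-manifold. Section \ref{polyhedral product} sets up the fat-wedge filtration, Section \ref{proofs} proves the three theorems, and Section \ref{problem} states a problem.

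\section{Tightness}\label{tightness}

We write simplices as words in their vertices, and use the same letter for a cycle and its vertex set. A cycle in the graph of a complex is \emph{induced} if it has no chord. The first two lemmas are known; the second is a special case of \cite[Theorem 3.5]{BDS1}.

\begin{lemma}\label{triple}
An $\F$-tight complex $K$ is neighborly. If three of the triples in a set of four vertices are simplices of $K$, then so is the fourth.
\end{lemma}

\begin{proof}
Two non-adjacent vertices would violate injectivity on $H_0$. If the fourth triple were missing, its full subcomplex would be a circle bounding the other three triangles, violating injectivity on $H_1$.
\end{proof}

\begin{lemma}\label{cycle}
Let $K$ be $\F$-tight, and let $C$ be an induced $n$-cycle in the link $\lk_K(v)$ of a vertex $v$. Then $n\ne4$. If $n=5$, then $K$ contains a neighborly triangulation of $\R P^2$ with vertex set $C\cup v$.
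\end{lemma}

\begin{proof}
Let $C=(a_1,\ldots,a_n)$ with $n\in\{4,5\}$ and indices modulo $n$. As $C$ bounds the cone $v*C$ in $K$, it bounds a 2-chain in $K_C$. Hence each edge $a_ia_{i+1}$ lies in a triangle of $K_C$. But no $a_{j-1}a_ja_{j+1}$ is a triangle of $K$: otherwise Lemma \ref{triple} would give $va_{j-1}a_{j+1}\in K$, and $C$ would have a chord. For $n=4$ no triple is left. For $n=5$ the triangle on $a_ia_{i+1}$ must be $a_ia_{i+1}a_{i+3}$. These five triangles form the five-vertex M\"obius band, which has boundary $C$ and contains all ten edges. Its union with $v*C$ is the required projective plane.
\end{proof}

A \emph{stacked $n$-ball} is a complex built from an $n$-simplex by repeatedly coning off an $(n-1)$-simplex of the boundary with a new vertex. By induction, any set of pairwise adjacent vertices in a stacked ball is a simplex. The next lemma supplies the hypothesis of Theorem \ref{criterion}; a similar induction appears in \cite[Lemma 6.1]{IK3}.

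\begin{lemma}\label{graph}
If all vertex links of $L$ are stacked balls, then every $L_I$ is homotopy equivalent to a graph.
\end{lemma}

\begin{proof}
A full subcomplex of a stacked ball is built by adding one vertex at a time, as a cone over a single, possibly empty, simplex. So its components are contractible. For $v\in I$, we obtain $L_I$ from $L_{I-v}$ by attaching a cone over a full subcomplex of $\lk_L(v)$. Up to homotopy, this adds a vertex and one edge for each component. Now induct on $|I|$.
\end{proof}

A triangulated closed $d$-manifold $M$ is \emph{stacked} if $M=\partial W$ for a triangulated $(d+1)$-manifold $W$ with the same $(d-1)$-skeleton as $M$. We quote the equality case of the lower bound theorem, due to Novik and Swartz \cite{NS} for $d\ge4$ and to Bagchi \cite{Ba} for $d=3$. The form below is found in \cite[Section 5]{DM}; for its last sentence, see \cite[Section 2 and the note after Definition 4.1]{DM}. It is not needed for Theorem \ref{main}.

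\begin{theorem}\label{stacked}
A triangulation $M$ of a closed connected $\F$-orientable $d$-manifold, $d\ge3$, is tight-neighborly if and only if it is neighborly and stacked. In that case the vertex links of a manifold $W$ as above are stacked $d$-balls.
\end{theorem}

\section{Weak Golodness}\label{weak}

Coefficients in this section are in $\F$. Following \cite{IK3}, call $K$ \emph{weakly $\F$-Golod} if products of positive degree classes vanish in the Koszul homology of $\F[K]$. Golod complexes have this property. By \cite{BBP}, the positive part of the Koszul homology is $\bigoplus_{I\ne\emptyset}\widetilde H^*(K_I)$, and for disjoint $I,J$ the product is, up to sign,
\begin{equation}\label{product}
\widetilde H^*(K_I)\otimes\widetilde H^*(K_J)\cong\widetilde H^{*}(K_I*K_J)\xrightarrow{\iota^*}\widetilde H^{*}(K_{I\sqcup J}).
\end{equation}
Here the first map is the K\"unneth isomorphism, of degree one, and $\iota\colon K_{I\sqcup J}\to K_I*K_J$ is the inclusion. So for a weakly $\F$-Golod complex, $\iota$ is zero in reduced cohomology and hence in reduced homology.

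The following is \cite[Theorem 3.4]{IK3}. We use duality as is done there, with naturality in place of a computation with chains.

\begin{proposition}\label{Golod tight}
A weakly $\F$-Golod triangulation $M$ of a closed connected $\F$-orientable $d$-manifold is $\F$-tight.
\end{proposition}

\begin{proof}
Let $[m]=I\sqcup J$ with $I,J\ne\emptyset$, and let $N$ be either $M$ or $M_I*M_J$. The open sets $U=|N|-|M_J|$ and $V=|N|-|M_I|$ cover $|N|$, and deformation retract onto $|M_I|$ and $|M_J|$ respectively. Thus $H^*(M_J)\cong H^*(V)$ and, by excision, $H_*(N,M_I)\cong H_*(V,U\cap V)$. The cap product on $(V,U\cap V)$ then gives a pairing
\[
\frown\colon H_d(N)\otimes H^q(M_J)\to H_{d-q}(N,M_I)
\]
which is natural for $\iota\colon M\to M_I*M_J$. By Poincar\'e--Lefschetz duality \cite[Theorem VI.8.3]{Br}, every element of $H_*(M,M_I)$ has the form $[M]\frown\beta$. Since
\[
\iota_*([M]\frown\beta)=\iota_*[M]\frown\beta=0,
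\]
the map $\iota_*\colon H_*(M,M_I)\to H_*(M_I*M_J,M_I)$ is zero. The boundary map $H_*(M,M_I)\to H_{*-1}(M_I)$ factors through it, so $H_*(M_I)\to H_*(M)$ is injective.
\end{proof}

\section{The complex $W(M)$}\label{W}

In this section $M$ is an $\F$-tight triangulation of a closed 3-manifold with vertex set $[m]$. Put
\[
W(M)=\{\sigma\subset[m]\mid\text{all subsets of $\sigma$ with at most three elements lie in $M$}\}.
\]
This complex contains $M$ and has the same 2-skeleton. Such fillings are standard in the study of stacked manifolds \cite{BD,MN}, and the complex $F(M)$ of \cite{IK3} is the 3-skeleton of $W(M)$. The next statement is in substance the main result of \cite{BDS2}. The new part of the proof is the use of the classes $u_y$ and $u_z$.

\begin{proposition}\label{link}
Every vertex link of $W(M)$ is a stacked 3-ball.
\end{proposition}

\begin{proof}
Fix a vertex $v$ and consider the 2-sphere $S=\lk_M(v)$. By Lemma \ref{triple}, three pairwise adjacent vertices of $S$ span a triangle of $M$. So the simplices of $\lk_{W(M)}(v)$ are exactly the sets of pairwise adjacent vertices of $S$.

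If a 3-cycle of $S$ bounds no triangle of $S$, cut along it and cap both discs with a triangle. Repeating this, we write $S$ as a connected sum of spheres in which every 3-cycle bounds a triangle. If all summands are boundaries of tetrahedra, these tetrahedra form a stacked 3-ball with the same graph as $S$, which must then be $\lk_{W(M)}(v)$.

Suppose instead that some summand $T$ is not the boundary of a tetrahedron. By construction, the graph of $T$ is an induced subgraph of that of $S$, and there is a homeomorphism $|T|\cong|S|$ fixing it. Since all 3-cycles of $T$ bound triangles, the link $C_y=\lk_T(y)$ of each vertex $y$ of $T$ is an induced cycle of length at least four. By Euler's formula some $C_x$ has length at most five. Lemma \ref{cycle} shows that this length is five, and gives a neighborly projective plane $P\subset M$ on $C_x\cup v$. Let $y,w,z$ be consecutive vertices of $C_x$, so that $y$ and $z$ are not adjacent in $S$. Let $\gamma$ be the loop $v\to y\to z\to v$ in $P$. We construct two classes in $H^1(M;\F)$ and compute their product in two ways.

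Let $A$ be the set of vertices of $S$ in the component of $|S|-|C_y|$ containing $y$. In $|T|$ this component is the open star of $y$, so $z\notin A\cup C_y$. On $M_{[m]-C_y}$, consider the 1-cochain with value $1$ on the edges $v\to a$ for $a\in A$, and $0$ on all other edges. It is a cocycle, because an edge of $S$ missing $C_y$ has both ends or neither in $A$. By tightness, restriction to a full subcomplex is surjective in cohomology, so its class extends to some $u_y\in H^1(M;\F)$. Then $u_y(\gamma)=1$. Moreover $u_y$ vanishes on $M_{[m]-(C_y\cup v)}$, and hence on the open set
\[
U_y=|M|-|M_{C_y\cup v}|,
\]
which deformation retracts onto that subcomplex. Exchanging $y$ and $z$, we get $u_z$ vanishing on $U_z$, with $u_z(\gamma)=-1$.

Both classes are non-zero on $P\cong\R P^2$. Therefore $\F$ has characteristic two, $H^*(P;\F)=\F[t]/(t^3)$, and $u_yu_z\ne0$.

On the other hand, $S$ has no induced 4-cycle by Lemma \ref{cycle}. So a common neighbor of $y$ and $z$ in $T$ other than $x$ is adjacent to $x$. It then lies on the induced 5-cycle $C_x$, and equals $w$. Thus $C_y\cap C_z=\{x,w\}$, and $U_y\cup U_z$ is the complement of the triangle $\tau=vxw$ of $M$. The product $u_yu_z$ lifts to $H^2(|M|,U_y\cup U_z;\F)$, which by duality is isomorphic to $H_1(\tau;\F)=0$. Hence $u_yu_z=0$, a contradiction.
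\end{proof}

\begin{corollary}\label{count}
$M$ is tight-neighborly.
\end{corollary}

\begin{proof}
Each vertex link of $W(M)$ is a stacked 3-ball on $n=m-1$ vertices, so it has $3n-6$ edges, $3n-8$ triangles and $n-3$ tetrahedra. Counting each simplex at each of its vertices,
\[
\chi(W(M))=m\left(1-\frac n2+\frac{3n-6}{3}-\frac{3n-8}{4}+\frac{n-3}{5}\right)=\frac{m(9-m)}{20}.
\]
By Lemma \ref{graph}, $W(M)$ is homotopy equivalent to a connected graph. It shares its 2-skeleton with $M$, so $\dim H_1(M;\F)=1-\chi(W(M))=\frac1{10}\binom{m-4}{2}$.
\end{proof}

\section{Polyhedral product}\label{polyhedral product}

For a pair of spaces $(X,A)$, the \emph{polyhedral product} is
\[
Z_K(X,A)=\{(x_1,\ldots,x_m)\in X^m\mid\{i\mid x_i\notin A\}\in K\}.
\]
We need $Z_K=Z_K(D^2,S^1)$ and $\R Z_K=Z_K([-1,1],\{\pm1\})$. The latter is the union of those faces of the cube $[-1,1]^m$ whose set of free coordinates is a simplex of $K$. The $i$-th stage $\R Z_K^i$ of its \emph{fat-wedge filtration} consists of the points with at least $m-i$ coordinates equal to $-1$. We abbreviate
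\[
X_K=\R Z_K^{m-1}=\{x\in\R Z_K\mid x_i=-1\text{ for some }i\}.
\]
Define $\varphi_K\colon|K|\to X_K$ by sending the barycenter of $\sigma$ to the point with coordinates $-1$ on $\sigma$ and $+1$ elsewhere, and extending linearly over the barycentric subdivision. Two properties are clear from this formula. If $K\subset L$ have the same vertex set, then $\varphi_K$ is the restriction of $\varphi_L$. Also, $\varphi_K$ is null-homotopic in $\R Z_K$, along straight lines to $(1,\ldots,1)$.

Regarding $K_I$ as a complex on $I$, we have maps $\varphi_{K_I}\colon|K_I|\to X_{K_I}$ for $\emptyset\ne I\subset[m]$. Each stage of the filtration arises from the previous one by attaching cones along these maps \cite[Theorem 3.1]{IK2}, and the filtration is called \emph{trivial} if they are all null-homotopic. We quote the following case of \cite[Theorem 1.2]{IK2}.

\begin{theorem}\label{decomposition}
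If $\R Z_K$ has trivial fat-wedge filtration, then
\[
Z_K\simeq\bigvee_{\emptyset\ne I\subset[m]}\Sigma^{|I|+1}|K_I|.
\]
\end{theorem}

We use only two facts about $X_K$. Both are well known (cf.\ \cite{BP,IK2}) and can be read off from the cells of the cube.

\begin{lemma}\label{connectivity}
If $K\subset L$ are complexes on $[m]$ with the same $(n-1)$-skeleton, then the pair $(X_L,X_K)$ is $n$-connected. If $K$ is neighborly, then $X_K$ is simply connected.
\end{lemma}

\begin{proof}
The cubical complexes $X_K$ and $X_L$ have the same $n$-skeleton. For the second claim, take $n=2$ and let $L$ be the full simplex. Then $X_L$ is star-shaped about $(-1,\ldots,-1)$.
\end{proof}

\begin{lemma}\label{cohomology}
For an abelian group $\pi$ and $n\ge1$,
\[
H^{n+1}(X_K;\pi)\cong\bigoplus_{\emptyset\ne I\subsetneq[m]}H^n(K_I;\pi),
\]
and the map $\varphi_K^*\colon H^n(X_K;\pi)\to H^n(K;\pi)$ is zero.
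\end{lemma}

\begin{proof}
The cellular chains of $[-1,1]$ have a basis consisting of $b=[-1]$, $a=[1]-[-1]$ and the edge $e$, with $\partial e=a$. So the chains of $\R Z_K$ have a basis of tensors $c_1\otimes\cdots\otimes c_m$ with $c_i\in\{b,a,e\}$ and $\{i\mid c_i=e\}\in K$. Those with a given set $I=\{i\mid c_i\ne b\}$ span a copy of the augmented chain complex of $K_I$, shifted up by one. The chain complex of $\R Z_K$ is the direct sum of these copies, and that of $X_K$ is the sum over $I\ne[m]$. This gives the isomorphism. It also shows that every cohomology class of $X_K$ extends to $\R Z_K$, where $\varphi_K$ is null-homotopic.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
The hypotheses pass to each pair $K_I\subset L_I$, so it is enough to show that $\varphi_K$ is null-homotopic. Consider the homotopy fibration
\[
F\xrightarrow{\ p\ }X_K\longrightarrow X_L
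\]
given by the inclusion. By Lemma \ref{connectivity}, $X_L$ is simply connected and $F$ is $(d-1)$-connected. As $|L|$ is homotopy equivalent to a graph, $\varphi_L$ is null-homotopic. Hence $\varphi_K$ becomes null-homotopic in $X_L$, and $\varphi_K\simeq p\circ g$ for some $g\colon|K|\to F$.

Put $\pi=\pi_d(F)$, and let $\theta\in H^d(F;\pi)$ be the fundamental class. In the Serre spectral sequence, the only differential that can be non-zero on $\theta$ is the transgression into $H^{d+1}(X_L;\pi)$. This group is zero by Lemma \ref{cohomology}, since $H^d(L_I;\pi)=0$ for all $I$. Thus $\theta=p^*\alpha$ for some $\alpha\in H^d(X_K;\pi)$, and by Lemma \ref{cohomology} again,
\[
g^*\theta=\varphi_K^*\alpha=0.
\]
By the Hopf--Whitney theorem \cite[Section V.6]{Wh}, maps from a complex of dimension at most $d$ to the $(d-1)$-connected space $F$ are classified up to homotopy by the pullback of $\theta$. So $g$ is null-homotopic, and therefore so is $\varphi_K$.
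\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{Golod tight} gives $(1)\Rightarrow(2)$. Assume (2). By Lemma \ref{triple}, Proposition \ref{link} and Lemma \ref{graph}, the pair $M\subset W(M)$ satisfies the hypotheses of Theorem \ref{criterion} with $d=3$. Then (3) follows from Theorem \ref{decomposition}. Finally, $(3)\Rightarrow(1)$ holds for all complexes, as recalled in Section \ref{introduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If (3) holds, then Theorem \ref{stacked} and Lemma \ref{graph} give a pair $M\subset W$ to which Theorem \ref{criterion} applies, and (4) follows. If (4) holds, then $Z_M$ is a suspension by Theorem \ref{decomposition}, which gives (1). Proposition \ref{Golod tight} gives $(1)\Rightarrow(2)$. For $d=3$, the implication $(2)\Rightarrow(3)$ is Corollary \ref{count}.
\end{proof}

By Theorems \ref{general} and \ref{stacked}, the conditions of Theorem \ref{main} are also equivalent to $M$ being neighborly and stacked, which is \cite[Corollary 1.4]{IK3}.

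\section{A further problem}\label{problem}

The hypotheses of Theorem \ref{criterion} force $H_i(K)=0$ for $2\le i\le d-2$, so the criterion does not reach all tight manifolds of dimension $d\ge4$. These are Golod by \cite{IK4}, but we do not know the answer to the following question.

\begin{problem}
Is $Z_M$ a suspension for every $\F$-tight triangulation $M$ of a closed manifold?
\end{problem}

\end{document}
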